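\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}\ }
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\ICoh}{\operatorname{IndCoh}}
\newcommand{\Hom}{\operatorname{Hom}}
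\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Stk}{\mathsf{Stk}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\ShvCatH}{\mathsf{ShvCat}^{\HH}}
\newcommand{\bLoc}{\mathbf{Loc}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\mmod}{\text{-}\mathbf{mod}}
\newcommand{\amod}{\text{-}\mathsf{mod}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\pull}[1]{{#1}^{*,\HH}}
\newcommand{\push}[1]{{#1}_{*,\HH}}
\newcommand{\uotimes}[1]{\underset{#1}{\otimes}}

\begin{document}

\title{$\HH$-affineness of algebraic stacks via base-change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo's monoidal DG category $\HH(\Y)$ is a categorical analogue of the ring of differential operators on a derived algebraic stack $\Y$. His $\HH$-affineness theorem identifies $\HH(\Y)$-module categories with sheaves of categories on $\Y$ carrying local actions of Hochschild cochains.

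We give a short proof of this theorem under the original hypotheses. Base-change for $\HH$-module categories can be checked directly on stacks: it comes down to base-change for ind-coherent sheaves in one cartesian square of formal completions. The theorem then follows by restricting to an atlas. We need neither the duality theory of the transfer bimodules nor Gaitsgory's $1$-affineness theorem, and smooth descent is a by-product.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{Overview}

This note concerns a local-to-global theorem in categorical algebraic geometry.

\sssec{}
To a derived algebraic stack $\Y$ satisfying some finiteness conditions, Beraldo \cite{center} attached a monoidal DG category $\HH(\Y)$. It stands to $\QCoh(\Y)$ as differential operators stand to functions. For an affine scheme, it is the category of modules over the $E_2$-algebra of Hochschild cochains.

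There are then two candidates for the notion of a categorified D-module on $\Y$. One is a module category for $\HH(\Y)$. The other is a compatible family of $\HH(S)$-module categories, indexed by the affine schemes $S$ over $\Y$. The main theorem of \cite{Be} says that they agree. For quasi-smooth $\Y$, this is what gives a singular support to the objects of any $\HH(\Y)$-module. Our purpose is to give a simpler proof of that theorem.

\ssec{$\HH$-affineness}

\sssec{}
Let $\Stk$ be the $\infty$-category of quasi-compact derived algebraic stacks of finite type that have affine diagonal and perfect cotangent complex, and that are bounded (eventually coconnective) and perfect. The last condition \cite{BFN} means that $\QCoh$ is compactly generated and that its compact objects are the perfect complexes. Let $\Aff \subset \Stk$ be the full subcategory of affine schemes. In \cite{Be}, these two categories are called $\Stk^{<\infty}_{\mathit{lfp}}$ and $\Aff^{<\infty}_{\mathit{lfp}}$.

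\sssec{}
A map $f:\X \to \Y$ in $\Stk$ has a \emph{transfer} $(\HH(\X),\HH(\Y))$-bimodule $\HH_f = \HH_{\X \to \Y}$, whose definition is recalled in Section \ref{ssec:def}. It gives a pullback functor
\[
\pull{f} := \HH_f \uotimes{\HH(\Y)} - \; : \; \HH(\Y)\mmod \longrightarrow \HH(\X)\mmod .
\]
These functors are compatible with composition (Corollary \ref{cor:pull}), so they assemble into a functor
\[
\bLoc^{\HH}_{\Y} : \HH(\Y)\mmod \longrightarrow \ShvCatH(\Y) := \lim_{S \in (\Aff_{/\Y})^{\op}} \HH(S)\mmod .
\]
Its right adjoint is denoted by $\bGamma^{\HH}_{\Y}$. The following is \cite[Theorems 1.7.4 and 6.5.1]{Be}.

\begin{thm}[Beraldo] \label{thm:main}
For every $\Y \in \Stk$, the functors $\bLoc^{\HH}_{\Y}$ and $\bGamma^{\HH}_{\Y}$ are mutually inverse equivalences.
\end{thm}

\ssec{Base-change first}

\sssec{}
For formal reasons, $\pull{f}$ has the right adjoint
\[
\push{f}(\E) := \Fun_{\HH(\X)}(\HH_f, \E).
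\]
One may think of this as the category of objects of $\E$ that are flat along the fibers of $f$. We never compute it. All we use is that the forgetful functor $\push{f}(\E) \to \E$ is conservative and has an explicit left adjoint. This reduces base-change for $\push{f}$ to a comparison of left adjoints, which is an instance of base-change for $\ICoh$. The argument is the same whether the target of $f$ is an affine scheme or a stack.

Base-change then allows us to restrict the adjunction $(\bLoc^{\HH}_{\Y}, \bGamma^{\HH}_{\Y})$ to an affine atlas, where it is an equivalence for trivial reasons. Since restriction to an atlas is conservative, the theorem follows.

\sssec{}
The proof in \cite{Be} is the only earlier one known to us. It has the following stages.
\begin{itemize}
\item The transfer bimodules of schemes are shown to compose correctly, by way of a Morita equivalence with D-modules (Sections 4.2--4.3 there).
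\item For affine schemes, the left and right duals of these bimodules are identified, and both Beck--Chevalley conditions are verified (Section 5).
\item Smooth descent for $\ShvCatH$ is deduced from the monadicity of certain discontinuous functors (Section 6.1).
\item Pushforwards of sheaves of categories are constructed and used to compute the induction functor from quasi-coherent sheaves of categories (Sections 6.2--6.4).
\item The theorem is reduced to Gaitsgory's $1$-affineness theorem \cite[Theorem 2.2.6]{Ga} (Section 6.5).
\end{itemize}
Base-change for $\HH$-modules on stacks comes at the very end, as a consequence. By proving it first, we avoid the Morita equivalence, the dual bimodules, the discontinuous functors, the pushforward and induction functors for $\ShvCatH$, and $1$-affineness. From \cite{Be} we take only definitions. Apart from general facts on higher algebra and $\QCoh$, we quote two statements about $\ICoh$, listed in Section \ref{sssec:inputs}. Both already underlie the construction of $\HH(\Y)$.

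\sssec{}
Several ingredients are known, and we reprove them to keep the argument self-contained. The tensor product formula for $\HH_f$ in Section \ref{ssec:pull} is due to Beraldo \cite{center} and is used in \cite{Be} as well. Lemma \ref{lem:compare} is a variant of Lurie's comparison of monadic functors \cite[Corollary 4.7.3.16]{HA}. Lemma \ref{lem:nilp} says that an atlas is descendable in the sense of Mathew \cite{Ma}. This was proved by Hall \cite[Theorem 7.1]{Hall} in the classical setting and by Jiang \cite[Theorem 1.1]{Jiang} for perfect stacks. Our proof uses the familiar argument that a composite of two phantom maps vanishes; compare \cite{CS}. The application of descendability to module categories goes back to \cite{Ma} and \cite[Appendix D]{SAG}.

Finally, deducing affineness from base-change and conservativity is a standard pattern: see \cite[Corollary 4.7.5.3]{HA}, \cite{Ga} and \cite{MM}. Our contribution is the direct proof of Theorem \ref{thm:bc}, which makes this pattern applicable to $\HH$.

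\ssec{Conventions}

The ground field is algebraically closed of characteristic zero, and we use the language of \cite{GR}. DG categories are presentable and functors between them are continuous. For a monoidal DG category $A$, we write $A\mmod$ for its left module categories and $\Fun_A$ for $A$-linear functors. Limits in $A\mmod$ are computed, and equivalences are detected, on underlying DG categories.

An \emph{atlas} of $\Y \in \Stk$ is a smooth surjection $U \to \Y$ from an affine scheme. Such a $U$ belongs to $\Aff$. Any map from an affine scheme to $\Y$ is affine, because the diagonal of $\Y$ is.

\ssec{Structure of the paper}

Section \ref{sec:algebra} contains two facts about module categories, neither of which involves $\HH$. Section \ref{sec:H} recalls the definition of $\HH$ and describes pullbacks. Base-change is proved in Section \ref{sec:bc}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

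\section{Some algebra of module categories} \label{sec:algebra}

We give a criterion for recognizing an extension of scalars. We then show that extension of scalars to an atlas is conservative.

\ssec{Adjointable squares}

\sssec{}
We say that a functor \emph{generates} if its image generates the target under colimits. This holds if and only if its right adjoint is conservative. A commutative square
\begin{equation} \label{eq:square}
\begin{tikzcd}
M \ar[r,"v"] \ar[d,"r"'] & M' \ar[d,"r'"] \\
N \ar[r,"u"] & N'
\end{tikzcd}
\end{equation}
is \emph{left adjointable} if $r$ and $r'$ have left adjoints $l$ and $l'$, and the mate $l'u \to vl$ is invertible. Mates are compatible with pasting, so a horizontal composite of left adjointable squares is left adjointable.

\sssec{} \label{sssec:duals}
We say that a monoidal DG category $A$ \emph{has enough duals} if it is generated under colimits by objects admitting a left and a right dual. An example is $\QCoh(\X)$ for $\X \in \Stk$.

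Suppose that $A$ has enough duals, and let $l \dashv r$ be continuous functors between $A$-modules. If one of them is $A$-linear, then the adjunction lifts to $A\mmod$. Indeed, the other functor is lax or oplax linear. Its structure map at a dualizable $a \in A$ is invertible, being obtained by passing to adjoints from the structure isomorphism of the first functor at a dual of $a$. By continuity, the structure map is invertible for every $a$.

\begin{lem} \label{lem:compare}
Let $A \to B$ be a monoidal functor between monoidal DG categories with enough duals. Let \eqref{eq:square} be a left adjointable square in $A\mmod$ whose right column comes from $B\mmod$, with $r$ and $r'$ conservative. If $u$ induces an equivalence $B \otimes_A N \to N'$, then $v$ induces an equivalence $\bar v: B \otimes_A M \to M'$.
\end{lem}

\begin{proof}
Identify $N'$ with $B \otimes_A N$. By Section \ref{sssec:duals}, the adjunction $l \dashv r$ is $A$-linear and $l' \dashv r'$ is $B$-linear. Tensoring up the former gives a $B$-linear adjunction $\bar l \dashv \bar r$, with $r' \bar v \simeq \bar r$. The mate $l' \to \bar v \bar l$ is $B$-linear, and its restriction along $u$ is the invertible map $l'u \to vl$. Hence $l' \simeq \bar v \bar l$. For $n \in N'$ and $m \in B \otimes_A M$, the map induced by $\bar v$ on $\Hom(\bar l n, m)$ is therefore the isomorphism
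\[
\Hom(\bar l n, m) \simeq \Hom(n, r' \bar v m) \simeq \Hom(l' n, \bar v m) \simeq \Hom(\bar v \bar l n, \bar v m).
\]
Since $l$ generates, so does $\bar l$, and thus $\bar v$ is fully faithful. Since $l' \simeq \bar v \bar l$ generates, $\bar v$ is essentially surjective.
\end{proof}

\ssec{Restriction to an atlas}

\sssec{}
If $p: \X \to \Y$ is an affine map, then $\QCoh(\X)$ is the category of modules over $R := p_*\OO_\X$ in $\QCoh(\Y)$. By \cite[Theorem 4.8.4.6]{HA}, there is an equivalence
\begin{equation} \label{eq:affine}
\QCoh(\X) \uotimes{\QCoh(\Y)} \CC \simeq R\amod(\CC),
\end{equation}
natural in $\CC \in \QCoh(\Y)\mmod$.

\begin{prop} \label{prop:atlas}
Let $p: U \to \Y$ be an atlas of $\Y \in \Stk$. Then the functor $\QCoh(U) \otimes_{\QCoh(\Y)} -$ on $\QCoh(\Y)\mmod$ preserves limits and is conservative.
\end{prop}

The proof rests on a nilpotence statement. Let $\iota: I \to \OO_\Y$ be the fiber of the unit $\OO_\Y \to R = p_*\OO_U$.

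\begin{lem} \label{lem:nilp}
For some $n$, the map $\iota^{\otimes n}: I^{\otimes n} \to \OO_\Y$ is null.
\end{lem}

\begin{proof}
We use the standard t-structure on $\QCoh(\Y)$. It is left complete, and $p^*$ is t-exact and conservative.

\step{1}
\emph{There is $d \geq 1$ such that every map from $\OO_\Y$ to an object of $\QCoh(\Y)^{\leq -d}$ is null.} Otherwise, choose for each $j \geq 1$ a nonzero map $\OO_\Y \to F_j$ with $F_j \in \QCoh(\Y)^{\leq -j}$. For each $k$ we have $\tau^{\geq -k}(\bigoplus_j F_j) \simeq \prod_j \tau^{\geq -k}F_j$, as almost all factors vanish. Taking the limit over $k$ gives $\bigoplus_j F_j \simeq \prod_j F_j$. We obtain a map $\OO_\Y \to \bigoplus_j F_j$ with all components nonzero, which contradicts the compactness of $\OO_\Y$.

\step{2}
Call a map \emph{phantom} if its precomposition with every map from a compact object is null. We claim that $\iota^{\otimes d} \otimes F: I^{\otimes d} \otimes F \to F$ is phantom for every $F$. Compact objects are dualizable and $F$ is arbitrary, so it suffices to test against maps from $\OO_\Y$.

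The map $\OO_U \to p^*p_*\OO_U$ has a retraction, so $p^*\iota$ is null. Thus $\iota^{\otimes d} \otimes F$ is a composite of $d$ maps that vanish on cohomology sheaves. If $G \to G'$ is such a map, then $\tau^{\leq j}G \to G'$ factors through $\tau^{\leq j-1}G'$. Any map $\OO_\Y \to I^{\otimes d} \otimes F$ factors through $\tau^{\leq 0}$ of its target. Its composite to $F$ therefore factors through $\tau^{\leq -d}F$, and is null by Step 1.

\step{3}
\emph{The object $I^{\otimes 2d}$ is a retract of a sequential colimit of compact objects.} The cohomology of $p^*R = \OO(U \times_\Y U)$ is countably generated over the noetherian ring $H^0(\OO(U))$. So $p^*R$ has a semi-free resolution with countably many generators, that is, it is $\aleph_1$-compact. The same then holds for the pullback of $I^{\otimes 2d}$ to each term of the \v{C}ech nerve $U_\bullet$ of $p$. Mapping spaces in $\QCoh(\Y)$ are totalizations of those in $\QCoh(U_\bullet)$, and totalizations commute with $\aleph_1$-filtered colimits. Hence $I^{\otimes 2d}$ is $\aleph_1$-compact.

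Now write $I^{\otimes 2d}$ as a colimit of compact objects over a directed set. The countable directed subsets form an $\aleph_1$-filtered poset, so $I^{\otimes 2d}$ is a retract of the colimit over one of them. That subset has a cofinal sequence.

\step{4}
By Step 2, the map $\iota^{\otimes 2d}$ is a composite of two phantom maps. By Step 3, it suffices to show that such a composite $F \to F' \to F''$ is null when $F$ is a sequential colimit of compact objects $P_j$. In that case there is a cofiber sequence $\bigoplus_j P_j \to F \to \bigoplus_j P_j[1]$. The first phantom map factors through some map $\bigoplus_j P_j[1] \to F'$, and the second one annihilates the latter.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atlas}]
By \eqref{eq:affine}, the functor is $\CC \mapsto R\amod(\CC)$, which preserves limits.

Take $n$ as in the lemma. The cofiber of $\iota^{\otimes n}$ contains $\OO_\Y$ as a summand, and it has a finite filtration with quotients $R \otimes I^{\otimes j}$. It follows that every $\QCoh(\Y)$-module category is generated, under finite colimits and retracts, by the objects that underlie $R$-modules.

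Let $\phi: \CC \to \DD$ be a $\QCoh(\Y)$-linear functor inducing an equivalence on $R$-modules. If $c \in \CC$ and $m \in R\amod(\CC)$, then $\phi$ induces an isomorphism
\[
\Hom_{\CC}(c,m) \simeq \Hom_R(R \otimes c, m) \simeq \Hom_R(R \otimes \phi c, \phi m) \simeq \Hom_{\DD}(\phi c, \phi m).
\]
By the previous paragraph, $\phi$ is fully faithful. Its image is then closed under finite colimits and retracts, and it contains every object of $\DD$ underlying an $R$-module. So $\phi$ is an equivalence.
\end{proof}

\section{The coefficient system $\HH$} \label{sec:H}

We recall the definition of $\HH$ from \cite{center} and \cite[Section 3.2]{Be}. We then check that, on underlying categories, $\pull{f}$ is the usual extension of scalars.

\ssec{Kernels and convolution} \label{ssec:def}

\sssec{}
For $\X \in \Stk$, boundedness ensures that the functor $\Upsilon_\X = - \otimes \omega_\X: \QCoh(\X) \to \ICoh(\X)$ is fully faithful. These functors are symmetric monoidal and take $*$-pullbacks to $!$-pullbacks. For $f: \X \to \Y$ in $\Stk$, let
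\[
\N_f := \X \times_{\Y_\dR} \Y
\]
be the formal completion of $\X \times \Y$ along the graph of $f$. We denote the graph by $\gamma_f: \X \to \N_f$, and the two projections by $\pr_1$ and $\pr_2$.

By a \emph{nil-isomorphism} we mean an inf-schematic map that induces an isomorphism of reduced prestacks. Examples are $\Y \to \Y_\dR$, the graph $\gamma_f$, and $\id \times g: \N_f \to \N_{gf}$ for $g: \Y \to \Z$ in $\Stk$.

\sssec{} \label{sssec:inputs}
Here are the two facts that we quote. All prestacks are locally almost of finite type.
\begin{itemize}
\item[(I)] For a nil-isomorphism $a$, the functor $a^!$ on $\ICoh$ is conservative and has a left adjoint $a_*$. This left adjoint satisfies the projection formula and base-change against all $!$-pullbacks. These data are part of a lax symmetric monoidal functor $\ICoh$ out of a category of correspondences. See \cite[Volume II, Chapter 3]{GR}.
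\item[(II)] The functor $\gamma_f^! \gamma_{f*}$ preserves the image of $\Upsilon_\X$. See \cite[Section 1.3]{center} and \cite[Proposition 3.2.3]{AG}. The reason is the PBW filtration, whose graded pieces are given by tensoring with the symmetric powers of the perfect complex $f^*\mathbb{T}_\Y[-1]$.
\end{itemize}

\sssec{}
By definition,
\[
\HH_f := \{ K \in \ICoh(\N_f) \mid \gamma_f^! K \in \Upsilon_\X(\QCoh(\X)) \},
\qquad
\HH(\X) := \HH_{\id_\X}.
\]
By (I) and (II), there is an adjunction
\[
\delta_f := \gamma_{f*} \Upsilon_\X \; : \; \QCoh(\X) \rightleftarrows \HH_f \; : \; \Upsilon_\X^{-1} \gamma_f^! =: \rho_f
\]
with $\rho_f$ conservative. In particular, $\delta_f$ generates. We put $\one_f := \delta_f(\OO_\X)$.

\sssec{}
Consider maps $\X \xrightarrow{f} \Y \xrightarrow{g} \Z$. The convolution of $K \in \ICoh(\N_f)$ and $L \in \ICoh(\N_g)$ is
\[
K \star L := (p_{13})_* \big( p_{12}^! K \overset{!}{\otimes} p_{23}^! L \big) \in \ICoh(\N_{gf}),
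\]
where the $p_{ij}$ are the projections from $\X \times_{\Y_\dR} \Y \times_{\Z_\dR} \Z$. For $F \in \QCoh(\X)$ and $G \in \QCoh(\Y)$, base-change and the projection formula give
\begin{align}
\delta_f(F) \star L &\simeq \pr_1^* F \otimes (f \times \id)^! L, \label{eq:left} \\
K \star \delta_g(G) &\simeq (\id \times g)_* (\pr_2^* G \otimes K), \label{eq:right} \\
\delta_f(F) \star \delta_g(G) &\simeq \delta_{gf}(F \otimes f^* G). \label{eq:both}
\end{align}
These identifications and the associativity constraints of $\star$ all arise by applying $\ICoh$ to the canonical isomorphisms between composites of correspondences. They are therefore coherently compatible with one another.

\sssec{}
Since the functors $\delta$ generate, \eqref{eq:both} shows that convolution restricts to $\HH_f \otimes \HH_g \to \HH_{gf}$. This makes $\HH(\X)$ a monoidal DG category and $\HH_f$ a bimodule. It also provides the coherently associative composition functors
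\begin{equation} \label{eq:comp}
\HH_f \uotimes{\HH(\Y)} \HH_g \longrightarrow \HH_{gf}.
\end{equation}
This structure is the (a priori lax) coefficient system $\HH$ of \cite{Be}.

The functor $\delta_{\id}: \QCoh(\X) \to \HH(\X)$ is monoidal and generates, so $\HH(\X)$ has enough duals. We use $\delta_{\id}$ to regard $\HH(\X)$-modules as $\QCoh(\X)$-modules. By \eqref{eq:left} and \eqref{eq:right}, the resulting actions of $\QCoh(\X)$ and $\QCoh(\Y)$ on $\HH_f$ are given by $\pr_1^*$ and $\pr_2^*$.

\ssec{Pullbacks} \label{ssec:pull}

\begin{prop} \label{prop:transfer}
For maps $\X \xrightarrow{f} \Y \xrightarrow{g} \Z$ in $\Stk$, the functor
\[
\QCoh(\X) \uotimes{\QCoh(\Y)} \HH_g \longrightarrow \HH_{gf},
\qquad
F \otimes L \mapsto \delta_f(F) \star L,
\]
is an equivalence.
\end{prop}

\begin{proof}
The square on the left below is cartesian. Its $!$-pullbacks restrict to the square on the right.
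\[
\begin{tikzcd}[column sep=large]
\N_g & \N_{gf} \ar[l,"f \times \id"'] \\
\Y \ar[u,"\gamma_g"] & \X \ar[l,"f"'] \ar[u,"\gamma_{gf}"']
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
\HH_g \ar[r,"(f \times \id)^!"] \ar[d,"\rho_g"'] & \HH_{gf} \ar[d,"\rho_{gf}"] \\
\QCoh(\Y) \ar[r,"f^*"] & \QCoh(\X)
\end{tikzcd}
\]
Through the first projections, the left square lies over $\Y$ and its right column lies over $\X$. So the right square is $\QCoh(\Y)$-linear and its right column is $\QCoh(\X)$-linear. It is left adjointable by (I) and (II), and its vertical arrows are conservative. Now apply Lemma \ref{lem:compare} and \eqref{eq:left}.
\end{proof}

\begin{cor} \label{cor:pull}
Let $f: \X \to \Y$ be a map in $\Stk$.
\begin{itemize}
\item[(a)] For $\CC \in \HH(\Y)\mmod$, the functor $\delta_f$ induces an equivalence $\QCoh(\X) \otimes_{\QCoh(\Y)} \CC \to \pull{f}(\CC)$.
\item[(b)] The functors \eqref{eq:comp} are equivalences. Hence the pullbacks make $\X \mapsto \HH(\X)\mmod$ a functor on $\Stk^{\op}$.
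\item[(c)] If $f$ is an atlas, then $\pull{f}$ preserves limits and is conservative.
\end{itemize}
\end{cor}

\begin{proof}
For $g = \id_\Y$, the proposition gives an equivalence $\QCoh(\X) \otimes_{\QCoh(\Y)} \HH(\Y) \simeq \HH_f$ of right $\HH(\Y)$-modules. Tensoring with $\CC$ yields (a). For $\CC = \HH_g$, the composite of the equivalence (a) with \eqref{eq:comp} is the equivalence of the proposition, which proves (b). Part (c) follows from (a) and Proposition \ref{prop:atlas}.
\end{proof}

\section{Pushforwards and base-change} \label{sec:bc}

This section contains the main step. We equip $\push{f}(\E)$ with a forgetful functor to $\E$, and then apply Lemma \ref{lem:compare} a second time.

\ssec{The forgetful functor}

\sssec{} \label{sssec:beta}
For maps $\W \xrightarrow{e} \X \xrightarrow{f} \Y$ in $\Stk$, consider the $\HH(\W)$-linear functor
\[
\beta_f := - \star \one_f \; : \; \HH_e \longrightarrow \HH_{fe}.
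\]
By \eqref{eq:right}, it is the pushforward along the nil-isomorphism $\id \times f: \N_e \to \N_{fe}$. This map lies over $\Y$, so $\beta_f$ is also linear for the right actions of $\QCoh(\Y)$.

Since $(\id \times f) \circ \gamma_e = \gamma_{fe}$, the functor $(\id \times f)^!$ sends $\HH_{fe}$ to $\HH_e$. It gives a continuous and conservative right adjoint $\beta_f^R$. So $\beta_f$ generates and, by Section \ref{sssec:duals}, the adjunction $\beta_f \dashv \beta_f^R$ lies in $\HH(\W)\mmod$.

\sssec{} \label{sssec:ev}
Take $e = \id_\X$ and $\E \in \HH(\X)\mmod$. Precomposition with $\beta_f$, that is, evaluation at $\one_f$, is a $\QCoh(\Y)$-linear functor
\[
\ev_f : \push{f}(\E) = \Fun_{\HH(\X)}(\HH_f, \E) \longrightarrow \Fun_{\HH(\X)}(\HH(\X), \E) = \E .
\]
It is conservative because $\beta_f$ generates. Precomposition with $\beta_f^R$ is its left adjoint.

\ssec{Base-change for $\HH$}

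\begin{thm} \label{thm:bc}
Consider a cartesian square of stacks
\[
\begin{tikzcd}
\X' \ar[r,"g'"] \ar[d,"f'"'] & \X \ar[d,"f"] \\
\Y' \ar[r,"g"] & \Y
\end{tikzcd}
\]
with all four vertices in $\Stk$ and with $g$ affine. For every $\E \in \HH(\X)\mmod$, the base-change functor
\[
\bc: \pull{g} \, \push{f}(\E) \longrightarrow \push{(f')} \, \pull{(g')}(\E)
\]
is an equivalence.
\end{thm}

\begin{proof}
Put $h := fg' \simeq gf'$ and $\E' := \pull{(g')}(\E)$. Corollary \ref{cor:pull}(b) identifies $\pull{(g')}(\HH_f)$ with $\HH_h$. By associativity, $\pull{(g')}$ then sends $\beta_f: \HH(\X) \to \HH_f$ to $\beta_f: \HH_{g'} \to \HH_h$.

\step{1}
By definition, $\bc$ is adjoint to the functor $\pull{h}\push{f}(\E) \to \E'$ induced by the counit for $f$. The latter sends $K \otimes \phi$ to $\pull{(g')}(\phi)(K)$, for $K \in \HH_h$ and $\phi: \HH_f \to \E$. Hence the functor $v := \bc(\one_g \otimes -)$ is given by
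\[
v: \push{f}(\E) \longrightarrow \push{(f')}(\E'),
\qquad
\phi \mapsto \Big( \HH_{f'} \xrightarrow{\beta_g} \HH_h \xrightarrow{\pull{(g')}(\phi)} \E' \Big).
\]
By Corollary \ref{cor:pull}(a), we must show that $v$ induces an equivalence
\begin{equation} \label{eq:goal}
\QCoh(\Y') \uotimes{\QCoh(\Y)} \push{f}(\E) \longrightarrow \push{(f')}(\E').
\end{equation}
The corresponding statement holds for $u := \one_{g'} \otimes - : \E \to \E'$. Indeed, $f^*g_*\OO_{\Y'} \simeq g'_*\OO_{\X'}$, so \eqref{eq:affine} and Corollary \ref{cor:pull}(a) give
\begin{equation} \label{eq:u}
\QCoh(\Y') \uotimes{\QCoh(\Y)} \E \simeq \QCoh(\X') \uotimes{\QCoh(\X)} \E \simeq \E'.
\end{equation}

\step{2}
The functor $\Z \mapsto \X' \times_{\Z_\dR} \Z$, defined on prestacks under $\X'$, preserves fiber products. So the square of nil-isomorphisms on the left below is cartesian. Its pushforwards restrict to the square of $\HH(\X')$-modules on the right.
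\begin{equation} \label{eq:key}
\begin{tikzcd}[column sep=large]
\N_{\id_{\X'}} \ar[r,"\id \times g'"] \ar[d,"\id \times f'"'] & \N_{g'} \ar[d,"\id \times f"] \\
\N_{f'} \ar[r,"\id \times g"] & \N_h
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
\HH(\X') \ar[r,"\beta_{g'}"] \ar[d,"\beta_{f'}"'] & \HH_{g'} \ar[d,"\beta_f"] \\
\HH_{f'} \ar[r,"\beta_g"] & \HH_h
\end{tikzcd}
\end{equation}
By the base-change statement in (I), the mate
\begin{equation} \label{eq:mate}
\beta_{g'} \circ \beta_{f'}^R \longrightarrow \beta_f^R \circ \beta_g
\end{equation}
is invertible.

\step{3}
Consider the commutative diagram
\[
\begin{tikzcd}[column sep=large]
\Fun_{\HH(\X)}(\HH_f, \E) \ar[r,"{\pull{(g')}}"] \ar[d,"{\ev_f \, = \, - \circ \beta_f}"']
& \Fun_{\HH(\X')}(\HH_h, \E') \ar[r,"{- \circ \beta_g}"] \ar[d,"{- \circ \beta_f}"]
& \Fun_{\HH(\X')}(\HH_{f'}, \E') \ar[d,"{\ev_{f'} \, = \, - \circ \beta_{f'}}"] \\
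\Fun_{\HH(\X)}(\HH(\X), \E) \ar[r,"{\pull{(g')}}"]
& \Fun_{\HH(\X')}(\HH_{g'}, \E') \ar[r,"{- \circ \beta_{g'}}"]
& \Fun_{\HH(\X')}(\HH(\X'), \E').
\end{tikzcd}
\]
Its top row is $v$ and its bottom row is $u$. All the prestacks involved lie over $\Y$ through their second projections, so this is a diagram of $\QCoh(\Y)$-modules. By Section \ref{sssec:ev}, the right column is $\QCoh(\Y')$-linear and both outer columns are conservative.

The left square is left adjointable because $\pull{(g')}$ is a $2$-functor, and so preserves the adjunction $\beta_f \dashv \beta_f^R$. The right square is obtained by applying $\Fun_{\HH(\X')}(-,\E')$ to the second square of \eqref{eq:key}. Its mate is precomposition with \eqref{eq:mate}, so it is left adjointable too.

Thus the outer rectangle satisfies the hypotheses of Lemma \ref{lem:compare} for $g^*: \QCoh(\Y) \to \QCoh(\Y')$. In view of \eqref{eq:u}, the functor \eqref{eq:goal} is an equivalence.
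\end{proof}

\section{Sheaves of categories relative to $\HH$} \label{sec:main}

What remains is formal. We use only Corollary \ref{cor:pull} and Theorem \ref{thm:bc}.

\ssec{$\HH$-affineness}

\sssec{}
Let $\mathbf{C}$ be an $\infty$-category with small limits, and let $\mathbf{C} \to \lim_i \mathbf{D}_i$ be a functor to a small limit whose components have right adjoints $G_i$. Then this functor has the right adjoint $\{d_i\} \mapsto \lim_i G_i(d_i)$; see \cite[Section 5]{HY}. In particular,
\[
\bGamma^{\HH}_{\Y}(\{\E_S\}) \simeq \lim_{(s: S \to \Y) \in (\Aff_{/\Y})^{\op}} \push{s}(\E_S).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an atlas $p: U \to \Y$. For $s: S \to \Y$ in $\Aff_{/\Y}$, put $S' := S \times_\Y U$, with projections $s': S' \to U$ and $p_S: S' \to S$. Then $p_S$ is an atlas of $S$, and in particular $S' \in \Aff$. Pullbacks give a commutative square
\[
\begin{tikzcd}[column sep=large]
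\HH(\Y)\mmod \ar[r,"\bLoc"] \ar[d,"{\pull{p}}"'] & \lim_S \HH(S)\mmod \ar[d,"{P \, := \, \lim_S \pull{(p_S)}}"] \\
\HH(U)\mmod \ar[r,"{\bLoc'}"] & \lim_S \HH(S')\mmod ,
\end{tikzcd}
\]
where both limits are over $(\Aff_{/\Y})^{\op}$ and $\bLoc = \bLoc^{\HH}_{\Y}$. Let $\bGamma$ and $\bGamma'$ be the right adjoints of the horizontal arrows. Both vertical arrows are conservative by Corollary \ref{cor:pull}(c).

\step{1}
\emph{The functor $\bLoc'$ is an equivalence.} The functor $S \mapsto S'$ is right adjoint to the forgetful functor $\Aff_{/U} \to \Aff_{/\Y}$, hence cofinal. So the lower limit may be computed over $(\Aff_{/U})^{\op}$, which has the initial object $U$.

\step{2}
\emph{The mate $\theta: \pull{p} \circ \bGamma \to \bGamma' \circ P$ is invertible.} Its value on $\{\E_S\}$ is the composite
\[
\pull{p} \Big( \lim_S \push{s}(\E_S) \Big)
\longrightarrow
\lim_S \, \pull{p} \, \push{s}(\E_S)
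\xrightarrow{\ \bc\ }
\lim_S \, \push{(s')} \, \pull{(p_S)}(\E_S).
\]
The first arrow is an equivalence by Corollary \ref{cor:pull}(c). The second is one by Theorem \ref{thm:bc}, since $p$ is affine.

\step{3}
Let $\varepsilon$ and $\eta$ be the counit and unit of $\bLoc \dashv \bGamma$. By definition, $\theta$ corresponds under $\bLoc' \dashv \bGamma'$ to
\[
\bLoc' \circ \pull{p} \circ \bGamma \simeq P \circ \bLoc \circ \bGamma \xrightarrow{\ P(\varepsilon)\ } P .
\]
By Steps 1 and 2, $P(\varepsilon)$ is invertible. As $P$ is conservative, so is $\varepsilon$ invertible. The triangle identity now shows that $\bLoc(\eta)$ is invertible. Finally, $\bLoc$ is conservative, because $P \circ \bLoc \simeq \bLoc' \circ \pull{p}$ is. Hence $\eta$ is invertible.
\end{proof}

\ssec{Descent}

The same argument gives descent along an atlas, which is the form of locality used in the application to singular support in \cite{Be}.

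\begin{cor}
Let $U \to \Y$ be an atlas of $\Y \in \Stk$, with \v{C}ech nerve $U_\bullet$. Then pullback gives an equivalence
\[
\HH(\Y)\mmod \longrightarrow \lim_{[n] \in \mathbf{\Delta}} \HH(U_n)\mmod .
\]
\end{cor}

\begin{proof}
Repeat the proof above with the diagram $U_\bullet$ in place of $\Aff_{/\Y}$. Only Step 1 used the shape of the diagram. That step now holds because the augmented simplicial scheme $U_\bullet \times_\Y U \to U$ is split.
\end{proof}

\end{document}
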